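\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Trend to equilibrium for the BGK model]{Trend to equilibrium for the non-linear BGK model with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behaviour of the Bhatnagar--Gross--Krook (BGK) equation on the torus, with constant collision frequency and initial data of arbitrary size. The equation conserves mass, momentum and energy, and its local temperature is one of the unknowns. The main difficulty is that the natural bounds prevent neither the temperature from degenerating nor the energy from escaping to large velocities. We prove that, in any dimension, every solution of finite energy which satisfies the entropy inequality converges strongly to the global Maxwellian having the same mass, momentum and energy. In one and two space dimensions, with any number of velocity components, we prove that solutions with bounded data stay uniformly bounded and that their relative entropy decays exponentially fast. These results require no smallness, no smoothness and no a priori bound. In higher dimension we obtain exponential decay if the period is small in terms of the data, or under an integrability condition on the density alone.
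\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

An isolated gas is expected to settle into a uniform state, whose density, velocity and temperature are fixed by the conservation laws. Deriving this from a spatially inhomogeneous kinetic equation, for data far from equilibrium, is a long-standing problem. The entropy production vanishes on all local Maxwellians, and the only bounds which are evidently uniform in time are those on mass, energy and entropy. The simplest equation with these features is the relaxation model of Bhatnagar, Gross and Krook \cite{BGK}. Its Cauchy problem is well understood for large data: global solutions were constructed by Perthame \cite{P} in the whole space, and Perthame and Pulvirenti \cite{PP} proved existence and uniqueness on the torus. The bounds in \cite{PP}, however, grow exponentially in time.

The known results on the trend to equilibrium are of three kinds. Compactness arguments show that solutions approach Maxwellians along subsequences of times; see Desvillettes \cite{D} for the Boltzmann and BGK equations, and also Lions \cite{L}. They give no rate. Nor do they identify the limit, since part of the energy might be carried to infinity by a vanishing fraction of the mass. Secondly, Desvillettes and Villani \cite{DV} obtained almost exponential rates for the Boltzmann equation, assuming bounds on smoothness, moments and positivity which are uniform in time. Lastly, exponential convergence for the BGK model is known close to equilibrium \cite{Y,AAC} and, by a result of Bae, Ko, Lee and Yun \cite{BKLY}, for data of large amplitude but small relative entropy. For the Fokker--Planck analogue of the model, a recent result of Song \cite{So} covers weakly inhomogeneous data. Relaxation from large data is known for alignment models \cite{Sh}, in which the temperature is prescribed by a thermal bath. We are not aware of any result which identifies the limit, or gives a rate, for general large solutions of the BGK equation. This is the problem treated here.

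To write the equation, let $1\le d\le n$ and $\T=(\R/\ell\mathbb{Z})^d$, with $\ell>0$. The unknown is a density $f_t(x,v)\ge0$, where $x\in\T$ and $v\in\R^n$. Only the first $d$ components of $v$ enter expressions such as $v\cdot\nabla_x$ and $x+sv$; thus $d=2$, $n=3$ describes planar flows of a three-dimensional gas. The density, mean velocity and temperature are defined by
\[
\rho=\int f\dd v\,,\qquad \rho u=\int vf\dd v\,,\qquad n\rho T=\int|v-u|^2f\dd v\,.
\]
We write $p=(\rho,u,T)$ and
\[
\mathcal{M}_p=\rho\,\cN_{u,T}\,,\qquad \cN_{u,T}(v)=(2\pi T)^{-n/2}\e^{-|v-u|^2/2T}\,.
\]
The local Maxwellian of $f_t$ is $M_t(x,v)=\mathcal{M}_{p_t(x)}(v)$, with $M_t=0$ where $\rho_t=0$. The BGK equation reads
\begin{equation}
\label{bgk}
\partial_tf_t+v\cdot\nabla_xf_t=M_t-f_t\,.
\end{equation}
We give $\T$ total measure one and assume
\begin{equation}
\label{norm}
\iint(1,v,|v|^2)f_0\dd x\dd v=(1,0,n)\,.
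\end{equation}
Any other constant collision frequency, mass, momentum and energy are reduced to this case by a Galilean transformation and a change of units. The parameter $\ell$ is then the period measured in mean free paths. The expected limit is $\mu=\cN_{0,1}$, and the relative entropy is $H(f)=\iint f\log(f/\mu)\dd x\dd v$.

Equation \eqref{bgk} describes the law of a particle which flies freely and, at rate one, draws a new Gaussian velocity. The mean and variance of this Gaussian are those of its own velocity, conditioned on its position. It is therefore a conditional McKean--Vlasov evolution, like the model of self-propelled particles studied by Butt\`a, Flandoli, Ottobre and Zegarlinski \cite{BFOZ}. The idea in Section 2 of that paper is that, when the non-linearity acts only through a few moments, the non-Gaussian part of the law relaxes whatever these moments do. The problem is then reduced to the parameters of a Gaussian. Those authors observe that a local Gaussian solves their equation only if its mean and variance do not depend on $x$. In the space-homogeneous case they obtain convergence from an approximate Liapunov inequality, whose remainder involves only the parameters and is estimated separately. These last two points have analogues for inhomogeneous solutions of \eqref{bgk}. Lemma \ref{lem:rigid} is a stable form of the rigidity of local Gaussians, and \eqref{tail} and \eqref{obs} are our inequalities with remainder. In \cite{BFOZ} the variance is driven to a prescribed value. Here it may tend to zero or to infinity, and most of the work goes into controlling the remainder that this produces.

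We now describe the results. In Section \ref{sec:2} we show that the density $\rho$ and the pressure $\rho T$ are bounded below, pointwise and uniformly for $t\ge1$. We then prove the main estimate of the paper: the pressure, restricted to the set where $p_t(x)$ lies outside a suitable compact set, is integrable over all of space and time. The reason is that particles emitted from such a set soon reach points where the local Maxwellian is very different, and this produces entropy. In Section \ref{sec:3} we observe that the pressure bounds the flux of energy towards large velocities. We deduce that, for all $d$ and all data of finite energy and entropy,
\[
\lim_{t\to\infty}\iint(1+|v|^2)\,|f_t-\mu|\dd x\dd v=0\,,
\]
see Theorem \ref{thm:conv}. In Section \ref{sec:4} we prove that, for $d\le2$ and bounded data,
\[
\sup_{t\ge0}\|f_t\|_\infty\le C\,,\qquad H(f_t)\le C\e^{-\gamma t}H(f_0)\,,
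\]
where $C$ and $\gamma>0$ depend only on $d$, $n$, $\ell$ and $\|f_0\|_\infty$, see Theorem \ref{thm:exp}. Section \ref{sec:5} extends this rate to $d\ge3$ in two situations. We do not obtain a rate for $d\ge3$ in general. Three facts about free transport are proved in Appendix \ref{app}.

Several of our tools are borrowed. Lemma \ref{lem:aver} is a periodic form of the averaging lemma of \cite{GLPS}. Controlling a solution by its dissipation along trajectories, over a window of time, is a method from linear kinetic theory \cite{HL,DHHM}. The change of variables from velocity to position in Duhamel's formula is the basis of the $L^\infty$ theory in \cite{G,DHWY,BKLY}.

\subsection{Notation and standing assumptions}

We write $L^1_2=L^1((1+|v|^2)\dd x\dd v)$. The norm of $L^2(\T\times\R^n)$ is $\|\cdot\|$, and $|A|$ is the normalised measure of $A\subset\T$. We use $\cN_{u,T}$ for both the Gaussian density and the Gaussian measure. Free transport is denoted by $S_sg(x,v)=g(x-sv,v)$. The entropy production is
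\[
D(t)=\iint\delta_t\dd x\dd v\,,\qquad \delta_t=(f_t-M_t)\log\frac{f_t}{M_t}\in[0,\infty]\,,
\]
with $\delta_t=0$ where $f_t=M_t=0$. We set $H_0=H(f_0)$ and $p_*=(1,0,1)$.

\begin{hypothesis}
\label{hyp1}
The function $f\in C([0,\infty);L^1_2)$ is non-negative, satisfies \eqref{norm}, and solves \eqref{bgk} in the mild sense:
\begin{equation}
\label{duh}
f_t=\e^{-(t-t')}S_{t-t'}f_{t'}+\int_0^{t-t'}\e^{-s}S_sM_{t-s}\dd s\,,\qquad 0\le t'\le t\,.
\end{equation}
Moreover $H_0<\infty$, and $H(f_t)+\int_0^tD(s)\dd s\le H_0$ for all $t\ge0$.
\end{hypothesis}

\begin{hypothesis}
\label{hyp2}
The norm $\|f_t\|_\infty$ is bounded on bounded time intervals, and $H(f_t)+\int_{t'}^tD(s)\dd s\le H(f_{t'})$ for all $0\le t'\le t$.
\end{hypothesis}

\begin{remark}
We comment briefly on these hypotheses.
\begin{itemize}
\item[(i)] Hypothesis \ref{hyp1} is in force everywhere, and Hypothesis \ref{hyp2} is added in Sections \ref{sec:4} and \ref{sec:5}. By \eqref{duh}, the identities \eqref{norm} hold at all times. We use the representative of $f$ which is absolutely continuous along almost every line $t\mapsto(x+tv,v)$.
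\item[(ii)] Suppose that $(1+|v|^k)f_0$ is bounded for some $k>n+2$, and that $\int f_0(x-tv,v)\dd v$ is bounded below by a positive constant. By \cite{PP} there is a unique global mild solution for which $(1+|v|^k)f_t$ is bounded locally in time. (The case $d<n$ consists of solutions independent of some coordinates.) This solution satisfies both hypotheses. Indeed, the derivative of $f\log f$ along lines is $(1+\log M)(M-f)-\delta$, and the first term is integrable with zero integral in $v$.
\item[(iii)] A cube with specularly reflecting walls reduces to the periodic case by reflection.
\end{itemize}
\end{remark}

Unless we say otherwise, $c$ and $C$ denote positive constants which depend only on $d$, $n$ and on upper bounds for $\ell$ and $H_0$.

\section{Estimates on the local parameters}
\label{sec:2}

The aim of this section is to show that degenerate local Maxwellians are paid for by entropy production. This is done in Propositions \ref{prop:warm} and \ref{prop:cold}, after some preliminaries.

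\subsection{Preliminary facts}

We set
\[
E=\int(1+|v|^2)f\dd v=\rho\,(1+|u|^2+nT)\,,\qquad \lambda=\sup_vM=\rho\,(2\pi T)^{-n/2}\,,
\]
so that $\int E_t\dd x=n+1$. Let
\[
\Phi(p)=(\rho\log\rho-\rho+1)+\frac\rho2\big[|u|^2+n(T-1-\log T)\big]\,,
\]
with $\Phi=1$ if $\rho=0$. Both addends are non-negative. A direct computation gives $H(f_t)=\iint f_t\log(f_t/M_t)+\int\Phi(p_t)$. Since $f_t(x,\cdot)$ and $M_t(x,\cdot)$ have the same mass, each has non-negative entropy relative to the other. These two entropies add up to $\int\delta_t\dd v$. Hence
\begin{equation}
\label{split}
\int\Phi(p_t)\dd x\le H(f_t)\le D(t)+\int\Phi(p_t)\dd x\,.
\end{equation}
In particular,
\begin{equation}
\label{ui}
\int_{\{\rho_t\ge r\}}\rho_t\dd x\le\frac{H_0}{\log r-1}\,,\qquad r>\e\,.
\end{equation}
The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ and Hypothesis \ref{hyp1} give
\begin{equation}
\label{hell}
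\|\sqrt{f_t}-\sqrt{M_t}\|^2\le\frac14D(t)\,,\qquad\int_0^\infty D(t)\dd t\le H_0\,.
\end{equation}
The next two lemmata are proved in Appendix \ref{app}.

\begin{lemma}
\label{lem:line}
For $t,s\ge0$, we have $\|\sqrt{f_{t+s}}-S_s\sqrt{f_t}\|^2\le(1+s)\int_t^{t+s}D$.
\end{lemma}

\begin{lemma}
\label{lem:disp}
For every measurable $A\subset\T$ and all $x\in\T$, $u\in\R^n$, $T>0$, $s\ne0$,
\[
\cN_{u,T}\big(\{v:x+sv\in A\}\big)\le\Big(1+\frac{\ell}{|s|\sqrt T}\Big)^d|A|\,.
\]
\end{lemma}

\subsection{Lower bounds on density and pressure}

\begin{lemma}
\label{lem:low}
There is $c_0\in(0,1]$ such that, for all $t\ge1$ and a.e.\ $x$,
\begin{equation}
\label{low}
\rho_t(x)\ge c_0\,,\qquad\rho_t(x)T_t(x)\ge c_0\,.
\end{equation}
Consequently there is $C_0$ such that, for $t\ge1$,
\begin{equation}
\label{peak}
C_0^{-1}\,T^{-(n+2)/2}\le\lambda\le C_0\,\rho^{(n+2)/2}\,.
\end{equation}
\end{lemma}

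\begin{proof}
Let $A_t$ be the set where $\rho_t>0$ and $|u_t|^2+n(T_t-1-\log T_t)\le4H_0+1$. By \eqref{split} and Markov's inequality, $\int_{A_t}\rho_t\ge1/2$ for every $t\ge0$. On $A_t$ the pair $(u,T)$ stays in a fixed compact subset of $\R^n\times(0,\infty)$. Therefore
\[
M_t(y,v)\ge c\,\rho_t(y)\one_{A_t}(y)\qquad\text{if }\max_i|v_i|\le2+2\ell\,.
\]
For $\epsilon\in\{-1,1\}^n$ let $O_\epsilon=\{v:\epsilon_iv_i\ge1\text{ for all }i\}$. Given $s\in[1/2,1]$, choose $a\in[1,1+2\ell]$ such that $sa$ is a multiple of $\ell$. As $v$ runs over the cube $\{1\le\epsilon_iv_i\le1+a\text{ for all }i\}$, the point $x-sv$ covers $\T$ uniformly. Hence
\[
\int_{O_\epsilon}M_{t-s}(x-sv,v)\dd v\ge c\,a^n\int_{A_{t-s}}\rho_{t-s}\dd y\ge\frac c2\,.
\]
By \eqref{duh}, $\int_{O_\epsilon}f_t(x,v)\dd v\ge c/(4\e)$ for $t\ge1$ and every $\epsilon$. Any point of $\R^n$, and in particular $u_t(x)$, is at distance at least one from one of the sets $O_\epsilon$. This proves \eqref{low}. Inserting $\rho\ge c_0/T$, and then $T\ge c_0/\rho$, in the definition of $\lambda$ gives \eqref{peak}.
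\end{proof}

\subsection{Degenerate Maxwellians}

By \eqref{low}, the parameter $p$ can degenerate in only two ways: either $E$ is large or $T$ is small. We treat them in turn.

\begin{proposition}
\label{prop:warm}
For every $\theta\in(0,1]$ there are constants $L_\theta\ge n+1$ and $C_\theta$ such that the sets $W_t=\{x:T_t\ge\theta,\ E_t>L_\theta\}$ satisfy
\[
\int_{t_1}^{t_2}\!\int_{W_t}E_t\dd x\dd t\le C_\theta\int_{t_1}^{t_2+2}D(t)\dd t\,,\qquad1\le t_1\le t_2\,.
\]
\end{proposition}

\begin{proof}
In this proof constants may also depend on $\theta$.

\emph{Step 1. Choice of a reference set.} Gaussian measures satisfy
\[
\int(1+|v|^2)^2\cN_{u,T}\dd v\le C\Big(\int(1+|v|^2)\cN_{u,T}\dd v\Big)^2\,,
\]
uniformly in $u$ and $T$. By the Cauchy--Schwarz inequality there is thus $\eta>0$, depending only on $n$, such that
\begin{equation}
\label{half}
\cN_{u,T}(V)\ge1-2\eta\quad\Longrightarrow\quad\int_V(1+|v|^2)\mathcal{M}_p\dd v\ge\frac E2\,.
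\end{equation}
Choose $K$ with $(1+\ell/\sqrt\theta)^d(n+1)/K\le\eta$, and let $G_t=\{x:E_t\le K\}$. Then $|\T\setminus G_t|\le(n+1)/K$, and Lemma \ref{lem:disp} gives
\begin{equation}
\label{land}
\cN_{u,T}\big(\{v:x+sv\notin G_{t+s}\}\big)\le\eta\qquad\text{if }T\ge\theta,\ s\ge1\,.
\end{equation}
For $t\ge1$, by \eqref{low}, the values of $p_t$ on $G_t$ lie in a fixed compact subset of $(0,\infty)\times\R^n\times(0,\infty)$. Hence there are $A>0$ and $a\in(0,1]$ such that
\[
M_t(x,v)\le\Lambda_0(v):=A\e^{-3a|v|^2}\,,\qquad x\in G_t\,,\ t\ge1\,.
\]
We put $\omega(v)=3+a|v|^2$ and $\Lambda_j=\e^{j\omega}\Lambda_0$ for $j=1,2$. Note that $\Lambda_2$ is integrable.

\emph{Step 2. Emission above $\Lambda_2$ produces entropy.} Let $Z$ be the set of $(t,x,v)$ with $t\in[t_1,t_2]$ and $M\ge\Lambda_2$. We claim that
\begin{equation}
\label{emit}
\int_1^2\!\dd s\int_Z\omega(v)M_t(x,v)\,\one_{G_{t+s}}(x+sv)\dd t\dd x\dd v\le C\int_{t_1}^{t_2+2}D\,.
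\end{equation}
On $Z_1=Z\cap\{f\le\Lambda_1\}$ we have $M\ge\e^\omega f$, so that $\delta\ge\omega M/2$. This bounds the contribution of $Z_1$. For $Z_2=Z\setminus Z_1$, define
\[
z_t=\int_1^2\e^{-s}S_s(M\one_{Z_2})_{t-s}\dd s\,.
\]
This function vanishes unless $t\in[t_1+1,t_2+2]$, and $z_t\le f_t$ by \eqref{duh}. If $z_t(x,v)>0$, then $f$ exceeded $\Lambda_1(v)$ on the same line at some time in $[t-2,t-1]$. Thus $f_t(x,v)\ge\e^{-2}\Lambda_1(v)$. If moreover $x\in G_t$, we get $f_t\ge\e^{\omega-2}M_t$, and so
\[
\delta_t\ge(1-\e^{-1})(\omega-2)f_t\ge\frac16\,\omega z_t\,.
\]
We integrate this over $t$, $x\in G_t$ and $v$, and change variables from $(t,x)$ to $(t-s,x-sv)$. This bounds the contribution of $Z_2$ and proves \eqref{emit}.

\emph{Step 3. Conclusion.} We have
\[
\cN_{u,T}\big(\{\mathcal{M}_p<\Lambda_2\}\big)\le\int\min\big(\cN_{u,T},\Lambda_2/\rho\big)\dd v\,.
\]
The right-hand side tends to zero as $E\to\infty$, uniformly for $\rho\ge c_0$ and $T\ge\theta$. Indeed, any sequence with $E\to\infty$ has a subsequence along which either $\rho\to\infty$ or $\cN_{u,T}\to0$ pointwise, and dominated convergence applies. Choose $L_\theta\ge n+1$ so that this quantity is at most $\eta$ when $E>L_\theta$.

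Let $t\in[t_1,t_2]$, $x\in W_t$ and $s\in[1,2]$. By \eqref{land}, the velocities for which $(t,x,v)\in Z$ and $x+sv\in G_{t+s}$ have Gaussian measure at least $1-2\eta$. By \eqref{half}, the integral over $v$ in \eqref{emit} is then at least $aE_t(x)/2$. The proposition follows.
\end{proof}

At low temperature, particles need many collision times to travel an appreciable distance. We therefore follow free lines for a long time, using Lemma \ref{lem:line}.

\begin{proposition}
\label{prop:cold}
There is $\theta_0\in(0,1]$ such that
\[
\int_1^\infty\!\!\int_{\{T_t<\theta_0\}}\rho_tT_t\dd x\dd t\le C\,.
\]
\end{proposition}

\begin{proof}
Fix $\theta\le1$, and let $t\ge1$ and $\theta/2\le T_t(x)<\theta$. The ball $|v-u_t(x)|^2\le4nT_t(x)$ has Gaussian measure at least $3/4$. By \eqref{peak}, on this ball
\[
M_t(x,v)\ge\kappa\,\theta^{-(n+2)/2}\,,\qquad\kappa=\e^{-2n}/C_0\,.
\]
For $t'\ge1$ let $A_{t'}=\{y:\lambda_{t'}(y)>\kappa\theta^{-(n+2)/2}/4\}$. By the other inequality in \eqref{peak}, $\rho_{t'}\ge c/\theta$ on $A_{t'}$. Hence $|A_{t'}|\le C\theta$.

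Take $s=\theta^{\frac1{2d}-\frac12}\ge1$. By Lemma \ref{lem:disp}, the velocities with $x+sv\in A_{t+s}$ have Gaussian measure at most $C\theta^{-1/2}\theta$. This is at most $1/4$ if $\theta\le\theta_0$, with $\theta_0$ small. On a set of velocities of Gaussian measure at least $1/2$ we therefore have $M_{t+s}(x+sv,v)\le M_t(x,v)/4$, and so
\[
M_t(x,v)\le4\Big(\sqrt{M_t(x,v)}-\sqrt{M_{t+s}(x+sv,v)}\Big)^2\,.
\]
We integrate over this set and over $x$, and use \eqref{hell} and Lemma \ref{lem:line}:
\begin{align*}
\int_{\{\theta/2\le T_t<\theta\}}\rho_t\dd x&\le8\,\|S_s\sqrt{M_t}-\sqrt{M_{t+s}}\|^2\\
&\le C\Big(D(t)+D(t+s)+s\int_t^{t+s}D\Big)\,.
\end{align*}
The integral of the right-hand side over $t\ge1$ is at most $Cs^2H_0$. Thus
\[
\int_1^\infty\!\!\int_{\{\theta/2\le T_t<\theta\}}\rho_tT_t\dd x\dd t\le C\theta s^2=C\theta^{1/d}\,.
\]
It remains to sum over $\theta=2^{-j}\theta_0$, $j\ge0$.
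\end{proof}

For $\theta\in(0,1]$ we define
\begin{equation}
\label{K}
\cK_\theta=\{p:\rho\ge c_0,\ T\ge\theta,\ E\le L_\theta\}\,,\qquad B^\theta_t=\{x:p_t(x)\notin\cK_\theta\}\,.
\end{equation}
The set $\cK_\theta$ is compact and contains $p_*$. The two propositions and \eqref{low} give the estimate announced in the introduction:
\begin{equation}
\label{key}
\int_1^\infty\!\!\int_{B^{\theta_0}_t}(1+\rho_tT_t)\dd x\dd t<\infty\,.
\end{equation}

\section{Convergence to equilibrium}
\label{sec:3}

In this section we prove the following theorem, which holds for all $1\le d\le n$ and $\ell>0$.

\begin{theorem}
\label{thm:conv}
Let Hypothesis \ref{hyp1} hold. Then $f_t\to\mu$ in $L^1_2$ as $t\to\infty$.
\end{theorem}

Besides \eqref{key}, we need to know that a solution of free transport which stays close to local Maxwellians is close to a single global one. The proof of this fact is postponed to the end of the section. We write $m_p=\sqrt{\mathcal{M}_p}$.

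\begin{lemma}
\label{lem:rigid}
Let $\cK\subset(0,\infty)\times\R^n\times(0,\infty)$ be compact. There are $\tau\ge1$ and $C$, depending only on $\cK$, $d$, $n$ and an upper bound for $\ell$, with the following property. For every $g\in L^2(\T\times\R^n)$ and every measurable $p:[0,\tau]\times\T\to\cK$ there is $q\in\cK$ such that
\[
\|g-m_q\|^2+\int_0^\tau\!\!\int|p(s,x)-q|^2\dd x\dd s\le C\int_0^\tau\|S_sg-m_{p(s,\cdot)}\|^2\dd s\,.
\]
\end{lemma}

We apply the lemma with $\cK=\cK_\theta$ and $g=\sqrt{f_t}$, where $t\ge1$. Let $\tilde p_s(x)$ be equal to $p_s(x)$ outside $B^\theta_s$, and to $p_*$ on $B^\theta_s$. We have $\int(m_p-m_{p_*})^2\dd v\le\rho+1\le C\rho$ whenever $\rho\ge c_0$. By Lemma \ref{lem:line} and \eqref{hell}, there is therefore $q(t)\in\cK_\theta$ such that
\begin{equation}
\label{hom}
\begin{split}
\|\sqrt{f_t}-m_{q(t)}\|^2&+\int_t^{t+\tau}\!\!\int|\tilde p_s-q(t)|^2\dd x\dd s\\
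&\le C\int_t^{t+\tau}\Big(D(s)+\int_{B^\theta_s}\rho_s\dd x\Big)\dd s\,,
\end{split}
\end{equation}
where $\tau$ and $C$ depend also on $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We take $\theta=\theta_0$ and write $B_t=B_t^{\theta_0}$.

\emph{Step 1. No energy escapes to large velocities.} For $R>0$ let $\psi(v)=(|v|-R)_+^2$. This function is convex and its gradient is $2$-Lipschitz. Jensen's inequality gives $\int\psi f\dd v\ge\rho\psi(u)$, and Taylor's formula gives $\int\psi M\dd v\le\rho\psi(u)+n\rho T$. Hence
\begin{equation}
\label{flux}
\int\psi\,(M-f)\dd v\le n\rho T\,.
\end{equation}
Let $\Lambda$ be a Gaussian function such that $\mathcal{M}_p\le\Lambda$ for all $p\in\cK_{\theta_0}$. Fix $t_1\ge1$. For $t\ge t_1$ write $f=f^1+f^2$, where
\[
f^1_t=\int_0^{t-t_1}\e^{-s}S_s\big(M_{t-s}\one_{\T\setminus B_{t-s}}\big)\dd s\le\Lambda\,.
\]
Then $f^2\ge0$, $f^2_{t_1}=f_{t_1}$, and $(\partial_t+v\cdot\nabla_x)f^2=M\one_{B_t}-f^2$. By \eqref{flux},
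\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\iint\psi f_t^2&\le\int_{B_t}\!\int\psi\,(M_t-f^2_t)=\int_{B_t}\!\int\psi\,(M_t-f_t+f^1_t)\\
&\le C\int_{B_t}(1+\rho_tT_t)\dd x\,,
\end{align*}
with $C$ independent of $R$ and $t_1$. Therefore
\begin{equation}
\label{tail}
\sup_{t\ge t_1}\iint\psi f_t\le\int\psi\Lambda+\iint\psi f_{t_1}+C\int_{t_1}^\infty\!\!\int_{B_t}(1+\rho_tT_t)\dd x\dd t\,.
\end{equation}
By \eqref{key}, the last term is as small as we wish if $t_1$ is large. For fixed $t_1$, the other two tend to zero as $R\to\infty$. Since $|v|^2\le4\psi(v)$ for $|v|\ge2R$, we obtain
\begin{equation}
\label{tight}
\lim_{R\to\infty}\limsup_{t\to\infty}\iint_{|v|\ge R}|v|^2f_t\dd x\dd v=0\,.
\end{equation}

\emph{Step 2. The solution approaches the set of global Maxwellians.} By \eqref{ui}, for every $r>\e$,
\[
\int_t^{t+\tau}\!\!\int_{B_s}\rho_s\dd x\dd s\le r\int_t^{t+\tau}|B_s|\dd s+\frac{\tau H_0}{\log r-1}\,.
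\]
We let $t\to\infty$, using \eqref{key}, and then $r\to\infty$. As $D$ is integrable, the right-hand side of \eqref{hom} tends to zero. By the Cauchy--Schwarz inequality, $f_t-\mathcal{M}_{q(t)}\to0$ in $L^1$.

\emph{Step 3. Identification of the limit.} By \eqref{tight} and the bound $\mathcal{M}_{q(t)}\le\Lambda$, the convergence in Step 2 holds in $L^1_2$. The conservation laws then imply that the mass, momentum and second moment of $\mathcal{M}_{q(t)}$ tend to $(1,0,n)$. Thus $q(t)\to p_*$ and $\mathcal{M}_{q(t)}\to\mu$ in $L^1_2$, which proves the theorem.
\end{proof}

It remains to prove Lemma \ref{lem:rigid}. For a function $F$ on $\T$ with values in a Hilbert space, let $\bar F$ be its mean and let
\[
\sigma(F)^2=\int|F(x)-\bar F|^2\dd x=\frac12\iint|F(x)-F(y)|^2\dd x\dd y\,.
\]
Then $\sigma$ is a seminorm, bounded by the $L^2$ norm. We regard $g(x,v)$ as a function of $x$ with values in $L^2(\R^n)$. The following averaging estimate is proved in Appendix \ref{app}.

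\begin{lemma}
\label{lem:aver}
If $\varphi(v)$ is bounded and compactly supported, then
\[
\int_\R\sigma\Big(\int\varphi\,S_sg\dd v\Big)^2\dd s\le C_\varphi\,\ell\,\sigma(g)^2\,,\qquad g\in L^2(\T\times\R^n)\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Since $m_p=\sqrt\rho\,(8\pi T)^{n/4}\cN_{u,2T}$, the map $p\mapsto\int(1,v,|v|^2)m_p\dd v$ is a diffeomorphism onto an open set. It is therefore bi-Lipschitz on $\cK$. Let
\[
Pg=\int_{|v|\le R}(1,v,|v|^2)\,g\dd v\,.
\]
The difference between the previous map and $p\mapsto Pm_p$ has a Lipschitz constant on $\cK$ which tends to zero as $R\to\infty$. We can thus fix $R$ so that $|p-p'|\le C|Pm_p-Pm_{p'}|$ on $\cK$. The operator $P$ is bounded on $L^2(\R^n)$, and $p\mapsto m_p\in L^2(\R^n)$ is Lipschitz on $\cK$. Hence the three distances
\begin{equation}
\label{dist}
|p-p'|\,,\qquad\|m_p-m_{p'}\|_{L^2(\R^n)}\,,\qquad|Pm_p-Pm_{p'}|
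\end{equation}
are equivalent on $\cK$.

Put $\varepsilon(s)=\|S_sg-m_{p(s,\cdot)}\|$. Free transport preserves $\bar g$ and $\|g\|$, so that $\sigma(S_sg)=\sigma(g)$. Using \eqref{dist} and the second formula for $\sigma$, we find
\[
\sigma(g)\le\varepsilon(s)+\sigma(m_{p(s,\cdot)})\le\varepsilon(s)+C\sigma(Pm_{p(s,\cdot)})\le C\varepsilon(s)+C\sigma(PS_sg)\,.
\]
We square, integrate over $[0,\tau]$ and apply Lemma \ref{lem:aver}. This gives
\[
\tau\,\sigma(g)^2\le C_1\int_0^\tau\varepsilon^2\dd s+C_1\sigma(g)^2\,,
\]
with $C_1$ independent of $\tau$. With $\tau=C_1+1$ we get $\|g-\bar g\|^2\le C_1\int_0^\tau\varepsilon^2$. Since $\|S_sg-\bar g\|=\|g-\bar g\|$, it follows that
\[
\int_0^\tau\!\!\int\|m_{p(s,x)}-\bar g\|^2_{L^2(\R^n)}\dd x\dd s\le C\int_0^\tau\varepsilon^2\dd s\,.
\]
Let $q=p(s,x)$ at a point $(s,x)$ where the integrand does not exceed its average. The triangle inequality and \eqref{dist} give the result.
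\end{proof}

\section{Uniform bounds and rate of decay}
\label{sec:4}

From now on we assume both Hypothesis \ref{hyp1} and Hypothesis \ref{hyp2}. Note that $H_0\le\log\|f_0\|_\infty+\frac n2(1+\log2\pi)$. All constants are therefore controlled by $d$, $n$ and upper bounds for $\ell$ and $\|f_0\|_\infty$.

\begin{theorem}
\label{thm:exp}
Let $d\in\{1,2\}$, $n\ge d$ and $\ell>0$. There are $C,\gamma>0$, depending only on $d$, $n$, $\ell$ and $\|f_0\|_\infty$, such that for all $t\ge0$
\begin{equation}
\label{exp}
\|f_t\|_\infty\le C\,,\qquad\frac12\|f_t-\mu\|_{L^1}^2\le H(f_t)\le C\e^{-\gamma t}H_0\,.
\end{equation}
\end{theorem}

The theorem follows from two propositions, both valid in any dimension. We state them, deduce the theorem, and then prove them.

\begin{proposition}
\label{prop:bound}
There are $r_0,\varepsilon_0>0$, depending only on $d$, $n$ and upper bounds for $\ell$ and $\|f_0\|_\infty$, with the following property. If for some $r\ge r_0$
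\begin{equation}
\label{crit}
\ell^d\,r^{d/2}\sup_{t\ge1}|\{\rho_t\ge r\}|\le\varepsilon_0\,,
\end{equation}
then $\|f_t\|_\infty\le Cr^{(n+2)/2}$ for all $t\ge0$.
\end{proposition}

\begin{proposition}
\label{prop:rate}
If $\|f_t\|_\infty\le N$ for all $t\ge0$, then $H(f_t)\le C\e^{-\gamma t}H_0$, with $C,\gamma>0$ depending only on $d$, $n$, $\ell$ and $N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
For $d\le2$ and $r>\e$, the left-hand side of \eqref{crit} is at most $\ell^dH_0/(\log r-1)$, by \eqref{ui}. So \eqref{crit} holds for a large $r$ which depends only on the stated quantities. The two propositions and Pinsker's inequality give \eqref{exp}.
\end{proof}

In both remaining proofs we use the following bound on the height of the local Maxwellian. By Jensen's inequality, $\int f\e^{-|v-u|^2/2T}\dd v\ge\rho\,\e^{-n/2}$. Setting $b=\e^{n/2}$, we obtain
\begin{equation}
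\label{jen}
\lambda_t(x)\le b\int f_t(x,v)\,\cN_{u_t(x),T_t(x)}(v)\dd v\le b\,\|f_t\|_\infty\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
By \eqref{duh}, \eqref{jen} and Gronwall's lemma,
\begin{equation}
\label{grow}
\|f_{t+s}\|_\infty\le\e^{bs}\|f_t\|_\infty\,,\qquad t,s\ge0\,.
\end{equation}
Put $F=\e^b\|f_0\|_\infty$, $\eta=1/(8b^2)$ and $N=C_0r^{(n+2)/2}/\eta$. We take $r_0$ so large that $N\ge8bF$. Let $t_*$ be the supremum of the times up to which $\|f_t\|_\infty\le N$. By \eqref{grow}, $t_*>1$.

For $1\le t<t_*$, the bounds \eqref{jen} and \eqref{peak} give
\begin{equation}
\label{three}
\lambda_t\le bN\,,\qquad T_t\ge c/r\,,\qquad\lambda_t\le\eta N\ \text{ on }\{\rho_t<r\}\,.
\end{equation}
Moreover, by \eqref{duh},
\begin{equation}
\label{duh1}
f_t(x,v)\le\e^{-(t-1)}F+\int_0^{t-1}\e^{-s}\lambda_{t-s}(x-sv)\dd s\,.
\end{equation}
Let $\eta\le s\le t-1$. By Lemma \ref{lem:disp}, the lower bound on $T_t$ and \eqref{crit},
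\begin{align*}
\cN_{u_t(x),T_t(x)}\big(\{v:\rho_{t-s}(x-sv)\ge r\}\big)&\le C(1+\ell^dr^{d/2})\,|\{\rho_{t-s}\ge r\}|\\
&\le C(1/r+\varepsilon_0)\,.
\end{align*}
The constant $C$ does not depend on $r$. We choose $r_0$ large and $\varepsilon_0$ small, so that the last expression is at most $\eta$.

We now insert \eqref{duh1} in the first inequality of \eqref{jen}. We separate the times $s<\eta$ from the later ones, and for the latter we distinguish whether or not $\rho_{t-s}(x-sv)\ge r$. By \eqref{three},
\[
\lambda_t(x)\le b\,\big(F+\eta\,bN+\eta\,bN+\eta N\big)\le N/2\,,\qquad1\le t<t_*\,.
\]
Returning to \eqref{duh1}, we get $\|f_t\|_\infty\le N/2$ for all $t<t_*$. If $t_*$ were finite, \eqref{grow} would extend the bound $\|f_t\|_\infty\le N$ beyond $t_*$. Hence $t_*=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
In this proof constants may depend on $N$. By \eqref{jen} and \eqref{peak}, there is $\theta\in(0,1]$ such that $T_t\ge\theta$ for all $t\ge1$. We use this $\theta$ in \eqref{K} and \eqref{hom}, and we write $B_s=B^\theta_s$ and $\beta(s)=\int_{B_s}E_s\dd x$. For $s\ge1$ the set $B_s$ coincides, up to a null set, with the set $W_s$ of Proposition \ref{prop:warm}. Therefore
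\begin{equation}
\label{rem}
\int_t^{t+\tau}\beta\dd s\le C\int_t^{t+\tau+2}D\dd s\,,\qquad t\ge1\,.
\end{equation}

Fix $t\ge1$ and $s\in[t,t+\tau]$, and let $q=q(t)$. The map
\[
U(p)=\big(\rho,\ \rho u,\ \rho(|u|^2+nT)\big)
\]
is bi-Lipschitz on $\cK_\theta$. The conservation laws say that $\int U(p_s)\dd x=U(p_*)$. On $B_s$ we have $|U(\tilde p_s)-U(p_s)|\le CE_s$, and so
\[
|q-p_*|\le C\int|U(q)-U(p_s)|\dd x\le C\int|\tilde p_s-q|\dd x+C\beta(s)\,.
\]
The function $\Phi$ is smooth and vanishes at $p_*$ together with its gradient. Thus $\Phi(p)\le C|p-p_*|^2$ on $\cK_\theta$. On $B_s$ we use the bound $\rho T^{-n/2}\le C$, which follows from \eqref{jen}:
\[
\Phi(p)\le1+\rho\log(\rho T^{-n/2})+E/2\le CE\,.
\]
Since $\beta^2\le(n+1)\beta$, these estimates and \eqref{split} yield
\[
H(f_s)\le D(s)+C\int|\tilde p_s-q|^2\dd x+C\beta(s)\,.
\]
We integrate in $s$ and use \eqref{hom}, to obtain
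\begin{equation}
\label{obs}
\int_t^{t+\tau}H(f_s)\dd s\le C\int_t^{t+\tau}\big(D(s)+\beta(s)\big)\dd s\,.
\end{equation}
By Hypothesis \ref{hyp2} the entropy is non-increasing, so \eqref{obs} and \eqref{rem} give
\[
H(f_{t+\tau+2})\le C_2\int_t^{t+\tau+2}D\dd s\le C_2\big(H(f_t)-H(f_{t+\tau+2})\big)\,.
\]
Hence $H(f_{t+\tau+2})\le\frac{C_2}{1+C_2}H(f_t)$ for every $t\ge1$. The result follows by iteration.
\end{proof}

\section{Higher dimensions: some comments}
\label{sec:5}

The restriction $d\le2$ was used only to verify \eqref{crit}. There are two further situations in which this condition can be checked. In the first, the data may be arbitrarily large and arbitrarily far from being homogeneous, provided the gas is sufficiently rarefied.

\begin{theorem}
\label{thm:high}
Let $3\le d\le n$, and let Hypotheses \ref{hyp1} and \ref{hyp2} hold. Then \eqref{exp} holds in each of the following cases.
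\begin{itemize}
\item[(i)] $\ell\le\ell_0$, where $\ell_0>0$ depends only on $d$, $n$ and $\|f_0\|_\infty$.
\item[(ii)] $\ell$ is arbitrary and $\sup_{t\ge1}\|\rho_t\|_{L^k}<\infty$ for some $k>d/2$. The constants then depend also on $k$ and on this supremum.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:bound} and \ref{prop:rate}, it is enough to verify \eqref{crit}. In case (i), take the values of $r_0$ and $\varepsilon_0$ corresponding to the bound $\ell\le1$. For $r=r_0$ the left-hand side of \eqref{crit} is at most $\ell^dr_0^{d/2}$, which is below $\varepsilon_0$ for small $\ell$. In case (ii) it is at most $\ell^dr^{d/2-k}\sup_{t\ge1}\|\rho_t\|_{L^k}^k$, which tends to zero as $r\to\infty$.
\end{proof}

\begin{remark}
For $d\ge3$ and arbitrary $\ell$, Theorem \ref{thm:conv} gives convergence to $\mu$, but we have not proved a rate. The following heuristic indicates the obstacle. A cluster of mass $m$ and density $r$ has volume of order $m/r$, and \eqref{low} allows its temperature to be of order $1/r$. Between two collisions, particles leaving a given point then spread over a volume of order $r^{-d/2}$. If $d\le2$ and $m$ is small, they leave the cluster at once. If $d\ge3$ and $r$ is large they need not, so a cluster of very small mass might survive for a long time. Estimate \eqref{key} shows that such clusters cannot change the limit. We do not know whether bounded data can keep producing them.
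\end{remark}

\appendix

\section{Estimates along free transport}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem:line}]
For a.e.\ $(x,v)$, let $y(r)=f_{t+r}(x+rv,v)$, and let $h(r)$ be the value of $|\sqrt f-\sqrt M|$ at the same point. By \eqref{bgk},
\[
|y'|=h\,(\sqrt M+\sqrt y)\le2h\sqrt y+h^2\,.
\]
Hence $y(r)\le a+2\int_0^rh\sqrt y$ on $[0,s]$, where $a=y(0)+\int_0^sh^2$. This implies $\sqrt{y(s)}\le\sqrt a+\int_0^sh$. The same argument applies with time reversed, and so
\[
\big|\sqrt{y(s)}-\sqrt{y(0)}\big|^2\le\Big(\Big(\int_0^sh^2\Big)^{1/2}+\int_0^sh\Big)^2\le2(1+s)\int_0^sh^2\,.
\]
We conclude by integrating in $(x,v)$ and using \eqref{hell}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disp}]
Under $\cN_{u,T}$ the coordinates of $x+sv$ are independent. With respect to the normalised measure on the circle, each has density $\ell\sum_{j\in\mathbb{Z}}\zeta(y+j\ell)$, where $\zeta$ is a Gaussian density on $\R$ with variance $s^2T$. We compare the sum with an integral on each of the two half-lines where $\zeta$ is monotone. This shows that the density is at most $1+2\ell\max\zeta\le1+\ell/(|s|\sqrt T)$.
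\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:aver}]
Let $\hat g_k(v)$, $k\in(2\pi/\ell)\mathbb{Z}^d\subset\R^n$, be the Fourier coefficients of $g$ in $x$. Those of $\int\varphi\,S_sg\dd v$ are
\[
a_k(s)=\int\varphi(v)\,\hat g_k(v)\,\e^{-\mathrm{i}sk\cdot v}\dd v\,.
\]
For $k\ne0$, this is the one-dimensional Fourier transform, evaluated at $s|k|$, of the integrals of $\varphi\hat g_k$ over the hyperplanes orthogonal to $k$. By Plancherel's theorem and the Cauchy--Schwarz inequality on each hyperplane,
\[
\int_\R|a_k(s)|^2\dd s\le\frac{2\pi}{|k|}\,C_\varphi\int|\hat g_k|^2\dd v\le C_\varphi\,\ell\int|\hat g_k|^2\dd v\,.
\]
Summing over $k\ne0$ gives the lemma.
\end{proof}

\end{document}
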